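\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\trn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\title{Banach's Isometric Problem in Finite Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the recent solution of Banach's isometric conjecture, a real or complex normed space of finite dimension at least three is Euclidean if its hyperplanes are mutually isometric.  We prove that this hyperplane theorem fails for separable Banach spaces and has no version that is uniform in the dimension.  First, $\ell_2$ contains a uniformly convex and uniformly smooth symmetric body, arbitrarily close to the unit ball, that is not an ellipsoid and is congruent to all of its central sections and orthogonal projections of finite codimension.  Second, every Banach space with separable dual is $1$-complemented in a separable space that is isometric to all of its closed subspaces of finite codimension.  Third, for every $\varepsilon>0$ and all large $N$, any prescribed finite-dimensional space is $1$-complemented in an $N$-dimensional space whose hyperplanes are mutually $(1+\varepsilon)$-isomorphic; the same holds in each codimension up to a power of $\log N$.  The first result comes from a renorming of Hilbert space in which every finite-rank contraction dilates.  A Baire category argument shows that its isometry group absorbs all compact perturbations of an orthogonal decomposition.
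\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Banach's question of 1932 \cite{Banach1932}, whether a space whose $n$-dimensional subspaces are all isometric for one $n$ with $2\leq n<\dim X$ is a Hilbert space, now has a positive answer over both fields.  The answer is equivalent to a statement about hyperplanes: a normed space of finite dimension at least three with mutually isometric hyperplanes is Euclidean.  This statement still makes sense when the dimension is infinite and the codimension is kept fixed.

\begin{quote}
\emph{Let $X$ be a separable infinite-dimensional Banach space.  If all closed hyperplanes of $X$, or even all closed subspaces of finite codimension, are linearly isometric, must $X$ be a Hilbert space?}
\end{quote}

The question lies between Banach's problem and Mazur's rotation problem, which asks whether a separable space whose isometry group is transitive on the unit sphere is a Hilbert space; see the survey \cite{CFR}.  A separable transitive space is smooth.  If it is also reflexive, its isometry group is therefore transitive on closed hyperplanes.  A positive answer to the question above would thus settle Mazur's problem for reflexive spaces, and in particular for renormings of $\ell_2$.  As in Mazur's problem, separability is essential, since there are nonseparable transitive $L_p$-spaces \cite[Section~1.4]{CFR}.

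The earlier work on subspaces of finite dimension points towards rigidity.  Auerbach, Mazur and Ulam \cite{AMU1935}, Dvoretzky \cite{Dvoretzky1959}, Gromov \cite{Gromov1967}, Bor, Hern\'andez-Lamoneda, Jim\'enez-Desantiago and Montejano \cite{BorEtAl2021}, Bracho and Montejano \cite{BrachoMontejano2021}, and Ivanov, Mamaev and Nordskova \cite{IMN2023} proved successive cases of Banach's conjecture.  Lu and Yang \cite{LuYang2026} completed the real case, and Dai, Deng, Shi, Wu and Yang \cite{DaiEtAl2026} the complex case.  Approximate versions are known in two regimes.  In a fixed dimension, Aishwarya and Faifman \cite{AishwaryaFaifman} proved explicit stability estimates for planar sections.  In proportional codimension there is a theorem independent of the dimension, due to Bourgain \cite{Bourgain1988} for small $\alpha$ and to Mankiewicz and Tomczak-Jaegermann \cite{MTJ1991} for all $0<\alpha<1$: if the $\lfloor\alpha N\rfloor$-dimensional subspaces of an $N$-dimensional space are mutually $D$-isomorphic, then its distance to $\ell_2^N$ is bounded in terms of $\alpha$ and $D$.

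We show that in small codimension rigidity is lost as the dimension becomes infinite.  All results hold over $\K=\R$ and over $\K=\C$; in the real case ``unitary'' means orthogonal.  Our main result answers the question negatively, with isometries that are even congruences.

\begin{theorem}[congruent sections and projections]\label{thm:congruent}
For every $\lambda>1$ there is a uniformly convex and uniformly smooth norm $\|\cdot\|$ on $\ell_2$, not induced by an inner product and satisfying $|x|\leq\|x\|\leq\lambda|x|$, whose closed unit ball $K$ has the following property.  For every closed subspace $Y\subset\ell_2$ of finite codimension there are unitary operators $U_1,U_2:\ell_2\to Y$ such that
\[
 U_1(K)=K\cap Y,\qquad U_2(K)=P_Y(K),
\]
where $P_Y$ is the orthogonal projection onto $Y$.
\end{theorem}

\begin{corollary}[Banach's problem in finite codimension]\label{cor:main}
There is a separable Banach space, not isometric to a Hilbert space, that is linearly isometric to each of its closed subspaces of finite codimension and to each of its quotients by a finite-dimensional subspace.
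\end{corollary}

One might still hope that such a space is at least isomorphic to a Hilbert space.  In fact it can contain $c_0$, or $L_p$ for $1<p<\infty$, and it can fail the approximation property.

\begin{theorem}[universality]\label{thm:universal}
Every Banach space $X_0$ with separable dual is isometric to a $1$-complemented subspace of a Banach space $X$ with separable dual that is linearly isometric to each of its closed subspaces of finite codimension.  If $X_0$ is reflexive, $X$ can be taken reflexive.
\end{theorem}

The third result concerns the finite-dimensional hyperplane theorem itself.  Write $d$ for the Banach--Mazur distance.

\begin{theorem}[no dimension-free hyperplane theorem]\label{thm:finite}
Let $E$ be a finite-dimensional normed space and let $\varepsilon>0$.  There is $C=C(E,\varepsilon)$ such that, for all integers $m\geq2$ and $N\geq\exp(m^C)$, some $N$-dimensional normed space $X$ has the following properties.
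\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ contains a $1$-complemented isometric copy of $E$, and $d(X,\ell_2^N)=d(E,\ell_2^{\dim E})$.
\item $d(Y,Y')\leq1+\varepsilon$ whenever $Y,Y'\subset X$ have the same codimension $k\leq m$.
\end{enumerate}
\end{theorem}

Thus, however small $\varepsilon$ is, a space with mutually $(1+\varepsilon)$-isomorphic hyperplanes can have a square as a planar section of its unit ball.  In particular, the modulus in the stability conjecture \cite[Section~1.1]{AishwaryaFaifman} must depend on the dimension.

Theorem~\ref{thm:congruent} is proved in three steps.  We first renorm a Hilbert space $H=H_1\oplus H_2\oplus H_3$ so that every finite-rank contraction can be dilated inside $H$.  The property survives any compact perturbation of the decomposition.  Next we show that between two spaces with this property the generic contraction is a unitary isometry.  Finally we take the subquotient $(H_1\oplus H_2)/H_1$.  A section or a projection of its ball amounts to moving a finite-dimensional subspace from $H_2$ to $H_3$ or to $H_1$, and such a move is realized by an isometry of $H$.  The two auxiliary summands are what make the argument work: the norm of $H$ never changes, only the decomposition does.

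Several tools are borrowed.  The dilation formula is that of Halmos \cite{Halmos1950}, and the category argument is modeled on Eisner's theorem that a typical Hilbert space contraction is unitary \cite{Eisner2010}.  The proof of Theorem~\ref{thm:universal} follows the scheme of amalgamating spaces and correcting almost isometries used by Kubi\'s and Solecki for the Gurarii space \cite{KubisSolecki2013}, and by Garbuli\'nska-W\k{e}grzyn for complemented embeddings \cite{Garbulinska2014}.  We run that scheme in a class of embeddings chosen to be stable under passage to subspaces.  The statement of Theorem~\ref{thm:universal} may be compared with Lusky's theorem that every separable space is $1$-complemented in a separable almost transitive space \cite{Lusky1979}.

Section~\ref{sec:prelim} introduces renormed Hilbert spaces and their dilations.  Section~\ref{sec:absorbing} constructs the absorbing norm, and Section~\ref{sec:congruence} deduces Theorem~\ref{thm:congruent}.  Sections~\ref{sec:ambient} and~\ref{sec:finite}, which can be read independently, prove Theorems~\ref{thm:universal} and~\ref{thm:finite}.

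\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are separable, possibly finite-dimensional, and their norms are written $|\cdot|$.  Through Section~\ref{sec:congruence} we fix $\lambda>1$, and $\|S\|$ and $S^*$ denote the Hilbert space operator norm and adjoint.  Weak and strong convergence of operators refer to the weak and strong operator topologies.

\subsection{Renormed Hilbert spaces and gradings}

A \emph{$\lambda$-space} is a Hilbert space $H$ with a second norm $p_H$ such that
\[
 |x|\leq p_H(x)\leq\lambda|x|\qquad(x\in H).
\]
For a bounded operator $S:H\to H'$ between $\lambda$-spaces put
\[
 \trn{S}=\max\bigl\{\|S\|,\ \|S\|_{p_H\to p_{H'}},\ \|S^*\|_{p_{H'}\to p_H}\bigr\}.
\]
This is a norm, and
\begin{equation}\label{eq:triple}
 \|S\|\leq\trn{S}\leq\lambda\|S\|,\qquad
 \trn{S^*}=\trn{S},\qquad
 \trn{ST}\leq\trn{S}\,\trn{T}.
\end{equation}
If $S^*S=I$ and $\trn{S}\leq1$, then $p_{H'}(Sx)=p_H(x)$ for all $x$.

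A \emph{grading} of $H$ is a triple $\Pi=(\Pi_1,\Pi_2,\Pi_3)$ of orthogonal projections with sum $I$.  We identify it with the triple of their mutually orthogonal ranges.  An operator $S$ between spaces with gradings $\Pi$ and $\Pi'$ is \emph{graded} if $S\Pi_i=\Pi_i'S$ for all $i$.  Products and adjoints of graded operators are graded.

\subsection{Dilations}

\begin{lemma}[dilation]\label{lem:dilation}
Let $E,F$ be $\lambda$-spaces and let $S:F\to E$ satisfy $\trn{S}\leq1$.  Define $a:F\to E\oplus F$ by
\[
 af=\bigl(Sf,\,(I-S^*S)^{1/2}f\bigr).
\]
Then $a^*a=I$, and the Hilbert sum $E\oplus F$ can be made a $\lambda$-space so that both $a$ and the inclusion of $E$ have $\trn{\cdot}\leq1$.
\end{lemma}

\begin{proof}
The identity $a^*a=I$ is immediate.  For $w=(e,f)$ put
\[
 p(w)=\max\{|w|,\ p_E(e),\ p_F(a^*w)\}.
\]
Then $|w|\leq p(w)\leq\lambda|w|$, and the maps $w\mapsto e$ and $w\mapsto a^*w$ do not increase the second norms.  Moreover
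\begin{align*}
 p(e,0)&=\max\{|e|,\ p_E(e),\ p_F(S^*e)\}=p_E(e),\\
 p(af)&=\max\{|f|,\ p_E(Sf),\ p_F(f)\}=p_F(f).\qedhere
\end{align*}
\end{proof}

\section{The absorbing norm}\label{sec:absorbing}

Call a graded $\lambda$-space $H$ \emph{absorbing} if it satisfies the following two conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} There are graded self-adjoint finite-rank operators $T_n$ on $H$ with $\trn{T_n}<1$ and $T_n\to I$ strongly.
\item\label{A2} For every finite-dimensional graded $\lambda$-space $F$ and every graded $S:F\to H$ with $\trn{S}<1$, there are graded operators $b_j:F\to H$ such that
\[
 \trn{b_j}\leq1,\qquad b_j\to S\ \text{weakly},\qquad b_j^*b_j\to I_F.
\]
\end{enumerate}

\subsection{Construction}\label{subsec:construction}

On each graded Hilbert space $\K^{d_1}\oplus\K^{d_2}\oplus\K^{d_3}$ choose a countable set of norms between $|\cdot|$ and $\lambda|\cdot|$ that is dense among all such norms for uniform convergence on the unit sphere.  Let $\mathcal F$ be the resulting countable family of graded $\lambda$-spaces.  We include in $\mathcal F$ the space
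\begin{equation}\label{eq:seed}
 F_*=0\oplus\K^2\oplus0,\qquad p_{F_*}(x)=\max\{|x|,\lambda|x_1|\}.
\end{equation}
Its norm violates the parallelogram identity on the two basis vectors, because $\max\{2,\lambda^2\}<1+\lambda^2$.

We define finite-dimensional graded $\lambda$-spaces $E_0=\{0\}\subset E_1\subset\cdots$ recursively.  Once $E_k$ is known, fix for each $F\in\mathcal F$ a countable dense subset $\mathcal S(F,k)$ of
\[
 \{S:F\to E_k:\trn{S}\leq1\}.
\]
These operators are \emph{not} required to be graded.  At step $n$ we are given $F_n\in\mathcal F$ and $S_n\in\mathcal S(F_n,k)$ for some $k<n$.  We regard $S_n$ as a map into $E_{n-1}$ and set
\[
 E_n=E_{n-1}\oplus F_n,
\]
with the direct sum grading and the norm of Lemma~\ref{lem:dilation}.  Let $a_n:F_n\to E_n$ be the dilation of $S_n$.  Only countably many pairs $(F,S)$ appear at each step, so we can arrange that each of them is used at infinitely many later steps.

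Let $H=\bigoplus_nF_n$ be the Hilbert completion of $\bigcup_nE_n$, with its direct sum grading $\Pi$.  The second norms of the spaces $E_n$ are compatible and extend to a norm $p$ that makes $H$ a $\lambda$-space.  By Lemma~\ref{lem:dilation} and continuity, each inclusion $E_n\to H$ has $\trn{\cdot}\leq1$.  Hence the orthogonal projection $P_n$ onto $E_n$ and the map $a_n:F_n\to H$ satisfy
\begin{equation}\label{eq:Pn-an}
 \trn{P_n}\leq1,\qquad\trn{a_n}\leq1.
\end{equation}

\subsection{Compact changes of the grading}

\begin{proposition}[absorption]\label{prop:absorbing}
Let $\Pi'$ be a grading of $H$ such that each $\Pi'_i-\Pi_i$ is compact.  Then $(H,p,\Pi')$ is absorbing.
\end{proposition}

\begin{proof}
The projections $P_n$ commute with $\Pi_i$ and converge strongly to $I$.  By compactness,
\[
 \|[P_n,\Pi'_i]\|=\|[P_n,\Pi'_i-\Pi_i]\|\longrightarrow0.
\]
The self-adjoint finite-rank operators $T'_n=\sum_i\Pi'_iP_n\Pi'_i$ are graded for $\Pi'$, and $\|T'_n-P_n\|\to0$.  So $\trn{T'_n}\to1$, and $T_n=T'_n/(\trn{T'_n}+1/n)$ satisfies \ref{A1}.

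Let $F$, with grading $\Pi^F$, and $S:F\to(H,\Pi')$ be as in \ref{A2}.  Identify the graded Hilbert space $F$ with some $\K^{d_1}\oplus\K^{d_2}\oplus\K^{d_3}$, and choose norms $p_j$ on it such that $(F,p_j)\in\mathcal F$ and $p_j/p_F\to1$ uniformly.  Replacing $p_F$ by $p_j$ changes $\trn{\cdot}$ by factors tending to one.  Since $\trn{P_jS}\leq\trn{S}<1$, for large $j$ we may choose
\[
 S^{(j)}\in\mathcal S\bigl((F,p_j),j\bigr),\qquad \|S^{(j)}-P_jS\|\leq1/j.
\]
As $F$ is finite-dimensional, $S^{(j)}\to S$ in norm.

Choose steps $n_j\to\infty$ at which the pairs $((F,p_j),S^{(j)})$ are used.  Let $\iota_j:F\to H$ be the identification with the summand $F_{n_j}$.  It is graded for $\Pi$, and $\iota_j\to0$ weakly.  The operator $D=(I-S^*S)^{1/2}$ commutes with $\Pi^F$, because $S^*S$ does.  By continuity of the square root,
\begin{equation}\label{eq:a-close}
 \|a_{n_j}-(S+\iota_jD)\|\longrightarrow0.
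\end{equation}
Now put $\iota'_j=\sum_i\Pi'_i\iota_j\Pi^F_i$, which is graded for $\Pi'$.  Compact operators send weakly null sequences to norm null sequences, so
\[
 \iota'_j-\iota_j=\sum_i(\Pi'_i-\Pi_i)\,\iota_j\Pi_i^F\longrightarrow0
\]
in norm.

The operators $c_j=S+\iota'_jD$ are graded for $\Pi'$ and converge weakly to $S$.  By \eqref{eq:a-close}, $\|c_j-a_{n_j}\|\to0$.  Therefore $c_j^*c_j\to I_F$, and \eqref{eq:triple} and \eqref{eq:Pn-an} give $\limsup_j\trn{c_j}\leq1$.  The operators $b_j=c_j/\max\{1,\trn{c_j}\}$ satisfy \ref{A2}.
\end{proof}

\section{From absorption to congruence}\label{sec:congruence}

\subsection{The generic contraction}

Conditions \ref{A1} and \ref{A2} are approximate, but they determine the space exactly.

\begin{proposition}[uniqueness]\label{prop:unique}
If $H$ and $H'$ are nonzero absorbing graded $\lambda$-spaces, there is a graded unitary $U:H\to H'$ with $p_{H'}\circ U=p_H$.
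\end{proposition}

\begin{proof}
Let $\mathcal B(H,H')$ be the set of graded operators $S:H\to H'$ with $\trn{S}\leq1$, in the weak operator topology.  All four norms involved are weakly lower semicontinuous.  Hence $\mathcal B(H,H')$ is closed in the set of Hilbert space contractions, and it is a nonempty compact metrizable space.  For $x\in H$ with $|x|=1$ and $k\geq1$, the set
\[
 \mathcal O(x,k)=\{S\in\mathcal B(H,H'):|Sx|>1-1/k\}
\]
is open.  We claim that it is dense.

Let $\mathcal V$ be an open neighborhood of some $S\in\mathcal B(H,H')$.  Using \ref{A1} for $H$, choose $T=T_n$ with
\[
 ST^2\in\mathcal V,\qquad |Tx|>1-1/k.
\]
The range $F=T(H)$, with the restricted norms and grading, is a finite-dimensional graded $\lambda$-space.  Let $A:H\to F$ be $T$ with its codomain restricted.  Then $A^*=T|_F$, so $\trn{A}<1$ and $A^*A=T^2$.  Apply \ref{A2} for $H'$ to $SA^*:F\to H'$.  The resulting operators $b_j$ satisfy
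\[
 b_jA\in\mathcal B(H,H'),\qquad b_jA\to ST^2\ \text{weakly},\qquad |b_jAx|\to|Tx|.
\]
Thus $b_jA\in\mathcal V\cap\mathcal O(x,k)$ for large $j$, which proves the claim.

The adjoint is a homeomorphism from $\mathcal B(H,H')$ onto $\mathcal B(H',H)$.  By symmetry, $\{S:|S^*y|>1-1/k\}$ is also open and dense for each unit vector $y\in H'$.  Let $x$ and $y$ run through countable dense subsets of the two unit spheres.  Baire's theorem gives $U\in\mathcal B(H,H')$ lying in all these open sets.  Both $U$ and $U^*$ preserve the Hilbert norms, so $U$ is unitary.  Since $\trn{U}\leq1$, it also preserves the second norms.
\end{proof}

Applying Proposition~\ref{prop:absorbing} to both $\Pi$ and $\Pi'$, we obtain the following.

\begin{theorem}[transitivity on gradings]\label{thm:transitive}
Let $(H,p,\Pi)$ be the space of Section~\ref{subsec:construction}.  For every grading $\Pi'$ of $H$ with all $\Pi'_i-\Pi_i$ compact, there is a unitary $U$ of $H$ such that
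\[
 p\circ U=p,\qquad U(\Pi_iH)=\Pi'_iH\quad(i=1,2,3).
\]
\end{theorem}

\subsection{The subquotient}

\begin{proof}[Proof of Theorem~\ref{thm:congruent}]
We first regularize $p$.  Write $r^\circ$ for the dual of a norm $r$ with respect to the inner product.  For $0<\delta<1$ define norms $r$ and $\widetilde p$ by
\[
 r^2=(1-\delta)p^2+\delta|\cdot|^2,\qquad
 (\widetilde p^{\,\circ})^2=(1-\delta)(r^\circ)^2+\delta|\cdot|^2.
\]
Because of the terms $\delta|\cdot|^2$, both $r$ and $\widetilde p^{\,\circ}$ are uniformly convex.  Uniform convexity and uniform smoothness are dual properties \cite[Section~1.e]{LT2}.  So $r^\circ$ is uniformly smooth, and then so is $\widetilde p^{\,\circ}$, an $\ell_2$-sum of two uniformly smooth norms.  Hence $\widetilde p$ is uniformly convex and uniformly smooth.  It lies between $|\cdot|$ and $\lambda|\cdot|$, it is preserved by every unitary that preserves $p$, and $\widetilde p/p\to1$ uniformly as $\delta\to0$.

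Put $H_i=\Pi_iH$ and define
\[
 \|x\|=\min_{h\in H_1}\widetilde p(x+h)\qquad(x\in H_2).
\]
Then $|x|\leq\|x\|\leq\lambda|x|$.  This norm is uniformly convex and uniformly smooth, since both properties pass to subspaces and quotients.

Let $n$ be one of the infinitely many steps at which the pair $(F_*,0)$ is used, with $F_*$ as in \eqref{eq:seed}.  The range of $a_n$ is then the summand $F_n\subset H_2$.  In particular $H_2$ is infinite-dimensional, and we identify it with $\ell_2$.  Since $a_n^*$ vanishes on $H_1$,
\[
 p(a_nf+h)\geq p_{F_*}(f)=p(a_nf)\qquad(f\in F_*,\ h\in H_1).
\]
Thus $\|a_nf\|\to p_{F_*}(f)$ as $\delta\to0$.  We fix $\delta$ so small that $\|\cdot\|$ violates the parallelogram identity.

Let $Y\subset H_2$ be closed and of finite codimension, and let $M=H_2\ominus Y$.  The gradings
\[
 (H_1,\ Y,\ H_3\oplus M)\qquad\text{and}\qquad(H_1\oplus M,\ Y,\ H_3)
\]
are finite-rank perturbations of $\Pi$.  Let $U_1$ and $U_2$ be the corresponding unitaries from Theorem~\ref{thm:transitive}.  Both preserve $\widetilde p$ and map $H_2$ onto $Y$.  For $x\in H_2$, the identity $U_1H_1=H_1$ gives $\|U_1x\|=\|x\|$, so $U_1(K)=K\cap Y$.  The identity $U_2H_1=H_1\oplus M$ gives
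\[
 \|x\|=\min_{h\in H_1\oplus M}\widetilde p(U_2x+h)=\min_{z\in M}\|U_2x+z\|,
\]
so $U_2(K)=P_Y(K)$.
\end{proof}

The last expression is the norm of $U_2x$ in the quotient by $M$.  Since $M$ is an arbitrary finite-dimensional subspace, Corollary~\ref{cor:main} follows as well.

\section{General Banach spaces}\label{sec:ambient}

In this section there is no auxiliary inner product, and $\|\cdot\|$ denotes Banach space norms and the corresponding operator norms.

\subsection{Admissible embeddings}

Put $\Lambda=34$.  A linear isometric embedding $j:E\to F$ of Banach spaces is \emph{admissible} if $F=jE\oplus Z$ for a closed subspace $Z$ carrying an equivalent norm $|\cdot|_Z$ such that
\begin{equation}\label{eq:admissible}
 \|e\|^2+|z|_Z^2\leq\|je+z\|^2\leq\|e\|^2+\Lambda|z|_Z^2
 \qquad(e\in E,\ z\in Z).
\end{equation}
The norm $|\cdot|_Z$ need not be Hilbertian.  We call $(Z,|\cdot|_Z)$ a complement for $j$.  A composition of two admissible embeddings is admissible with the same constant $\Lambda$, a complement being the $\ell_2$-sum of the two given complements.

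\begin{lemma}[amalgamation]\label{lem:amalgam}
If $j_i:E\to F_i$, $i=1,2$, are admissible, there is a norm on $W=E\oplus Z_1\oplus Z_2$ for which the natural embeddings of $F_1=E\oplus Z_1$ and $F_2=E\oplus Z_2$ are admissible.
\end{lemma}

\begin{proof}
Define
\[
 \|e+z_1+z_2\|^2=\max\bigl\{\|e+z_1\|_{F_1}^2+|z_2|_{Z_2}^2,\ \|e+z_2\|_{F_2}^2+|z_1|_{Z_1}^2\bigr\}.
\]
By \eqref{eq:admissible}, the second entry is at most
\[
 \|e\|^2+|z_1|_{Z_1}^2+\Lambda|z_2|_{Z_2}^2\leq\|e+z_1\|_{F_1}^2+\Lambda|z_2|_{Z_2}^2.
\]
Hence $F_1\to W$ is admissible with complement $Z_2$.  The other case is symmetric.
\end{proof}

\begin{lemma}[lifting]\label{lem:lifting}
Let $Y$ be a closed subspace of $E$, and let $Y\to F=Y\oplus Z$ be admissible.  The norm of $F$ extends to a norm on $E\oplus Z$ for which $E\to E\oplus Z$ is admissible with the same complement.
\end{lemma}

\begin{proof}
Let $\nu_-$ and $\nu_+$ be the norms on $E\oplus Z$ whose squares are the left and right sides of \eqref{eq:admissible}.  On $F$ we have $\nu_-\leq\|\cdot\|_F\leq\nu_+$.  Therefore
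\[
 \|w\|=\inf_{f\in F}\bigl(\|f\|_F+\nu_+(w-f)\bigr)
\]
agrees with $\|\cdot\|_F$ on $F$ and lies between $\nu_-$ and $\nu_+$ everywhere.
\end{proof}

\begin{lemma}[correction]\label{lem:correction}
Let $0<\eta\leq1$, and let $T:E\to E'$ be an isomorphism with $\|T\|,\|T^{-1}\|\leq1+\eta$.  There is an equivalent norm on $W=E\oplus E'$ for which the natural embeddings $i:E\to W$ and $i':E'\to W$ are admissible and $\|i-i'T\|\leq4\sqrt\eta$.
\end{lemma}

\begin{proof}
Put $r=1/(1+\eta)$ and $\kappa=(1-r)/2$.  For $w=(e,e')$ let
\[
 \pi w=e+r^2T^{-1}e',\qquad\pi'w=e'+r^2Te,
\]
and define
\[
 \|w\|^2=\max\bigl\{\|\pi w\|^2+\kappa\|e'\|^2,\ \|\pi'w\|^2+\kappa\|e\|^2\bigr\}.
\]
Write $x=\pi w$.  Then $e=x-r^2T^{-1}e'$ and $\pi'w=r^2Tx+(1-r^4)e'$.  Since $\|r^2T^{\pm1}\|\leq r$ and $1-r^4\leq4(1-r)$, convexity of the square gives
\[
 \|\pi'w\|^2\leq r\|x\|^2+16(1-r)\|e'\|^2,\qquad
 \|e\|^2\leq2\|x\|^2+2\|e'\|^2.
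\]
As $r+2\kappa=1$, it follows that
\[
 \|x\|^2+\kappa\|e'\|^2\leq\|w\|^2\leq\|x\|^2+34\kappa\|e'\|^2.
\]
Now $w=ix+z$ with $z=(-r^2T^{-1}e',e')\in\ker\pi$.  So $i$ is admissible, with complement $Z=\ker\pi$ and $|z|_Z^2=\kappa\|e'\|^2$.  By symmetry, so is $i'$.

Finally, for $w=ie-i'Te$ we have $\pi w=(1-r^2)e$ and $\pi'w=-(1-r^2)Te$.  Hence
\[
 \|w\|^2\leq\bigl((1-r^2)^2+\kappa\bigr)(1+\eta)^2\|e\|^2\leq10\eta\|e\|^2.\qedhere
\]
\end{proof}

\subsection{The chain and its rational subspaces}

Replacing $X_0$ by $X_0\oplus_2\ell_2$, we may assume that it is infinite-dimensional.  We shall construct
\[
 X_0=E_0\subset E_1\subset\cdots,\qquad E_n=E_{n-1}\oplus Z_n,
\]
where each inclusion is admissible with complement $Z_n$, and let $X$ be the completion of the union.  By \eqref{eq:admissible}, the natural projections $P_n:X\to E_n$ have norm one, and
\begin{equation}\label{eq:l2-sum}
 X\ \text{is $\sqrt\Lambda$-isomorphic to}\ \bigl(X_0\oplus(Z_1,|\cdot|_{Z_1})\oplus(Z_2,|\cdot|_{Z_2})\oplus\cdots\bigr)_{\ell_2}
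\end{equation}
by the natural map.

Every space occurring at a finite step will be isomorphic to a closed subspace of a finite power of $X_0$.  It therefore has separable dual, and it is reflexive if $X_0$ is.  When $E_n$ has been built, fix countable dense sets $A_n\subset E_n$ and $D_n\subset E_n^*$.  Functionals on $E_n$ are extended by zero on $Z_{n+1},Z_{n+2},\dots$.  The following two notions depend only on $E_0,\dots,E_n$.

A \emph{rational subspace} of level at most $n$ is specified by a finite, possibly empty, list of functionals from $D_0\cup\dots\cup D_n$.  For $l\geq n$ we write $Y_l$ for their common kernel in $E_l$, and $Y$ for their common kernel in $X$.  Then $Y_{l+1}=Y_l\oplus Z_{l+1}$.  So the inclusions $Y_l\subset Y_{l+1}$ are admissible, $P_lY=Y_l$, and $\bigcup_lY_l$ is dense in $Y$.

A \emph{rational move} of level at most $n$ is an operator
\begin{equation}\label{eq:move}
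 Tx=x+\sum_{i=1}^m(\varphi_i-\psi_i)(x)\,x_i
 \qquad\text{with }\|T-I\|\leq\tfrac12.
\end{equation}
Here $\varphi_i,\psi_i\in D_0\cup\dots\cup D_n$, and $(x_i)$ is the system biorthogonal to $(\psi_i)$ in the span of vectors $a_1,\dots,a_m\in A_0\cup\dots\cup A_n$ for which the matrix $(\psi_i(a_j))$ is invertible.  The norm $\|T-I\|$ is the same on $E_n$, on each later $E_l$, and on $X$.  The operator $T$ is an automorphism of each of these spaces, and $\psi_i\circ T=\varphi_i$.  Hence $T$ maps $Y=\bigcap_i\ker\varphi_i$ onto $Y'=\bigcap_i\ker\psi_i$, and $Y_l$ onto $Y'_l$ for $l\geq n$.  There are only countably many rational subspaces and moves of each level.

Together with the chain we build countable sets $\mathcal M_0\subset\mathcal M_1\subset\cdots$ of admissible embeddings.  Let $\mathcal M_n$ be the closure under composition of $\mathcal M_{n-1}$ and the map $h_n$ defined below (both omitted if $n=0$), together with the following maps:
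\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} the inclusions $Y_k\to Y_n$, for rational $Y$ of level at most $k\leq n$;
\item\label{M2} the embeddings of $Y_n$ and $E_n$ into $Y_n\oplus_2E_n$, for rational $Y$ of level at most $n$;
\item\label{M3} the maps $i,i'$ given by Lemma~\ref{lem:correction} for $T:Y_n\to Y'_n$ and $\eta=2\|T-I\|$, for each rational move $T\neq I$ of level at most $n$.
\end{enumerate}
A \emph{task} consists of a rational subspace $Y$, an index $k$, and a map $j:Y_k\to F$ belonging to some $\mathcal M_l$.  Countably many tasks appear at each step, so we can arrange that each is treated at a later step.

Suppose that this task is treated at step $n>k$.  Apply Lemma~\ref{lem:amalgam} to $j$ and the inclusion $Y_k\to Y_{n-1}$.  We obtain an admissible extension $W=Y_{n-1}\oplus Z_n$ of $Y_{n-1}$ and an admissible map $h_n:F\to W$ such that $h_nj$ is the inclusion.  Use Lemma~\ref{lem:lifting} to extend the norm of $W$ to $E_n=E_{n-1}\oplus Z_n$.  Then $Y_n=W$.

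This completes the construction.  By \ref{M1}, the set $\mathcal M=\bigcup_n\mathcal M_n$ has the following property.
\begin{enumerate}[label=(E)]
\item\label{E} If $Y$ is rational and $j:Y_k\to F$ is in $\mathcal M$, then for arbitrarily large $n$ there is $h:F\to Y_n$ in $\mathcal M$ such that $hj$ is the inclusion.
\end{enumerate}

\begin{proposition}[rational subspaces]\label{prop:rational}
Every rational subspace is isometric to $X$.  If a rational move $T$ maps $Y$ onto $Y'$ as above and $\Phi\subset Y$ is finite, there is a surjective linear isometry $U:Y\to Y'$ such that
\[
 \|Uy-Ty\|\leq6\|T-I\|^{1/2}\|y\|\qquad(y\in\Phi).
\]
\end{proposition}

\begin{proof}
We first show that, for any rational $Y,Y'$, each $j:Y_k\to Y'_l$ in $\mathcal M$ extends to an isometry of $Y$ onto $Y'$.  Property \ref{E} for $Y$ gives $h:Y'_l\to Y_{k'}$ in $\mathcal M$, with $k'>k$, such that $hj$ is the inclusion.  Property \ref{E} for $Y'$ then gives $j':Y_{k'}\to Y'_{l'}$ in $\mathcal M$, with $l'>l$, such that $j'h$ is the inclusion.  Thus $j'$ extends $j$, and its range contains $Y'_l$.  Iterating and passing to completions proves the assertion.

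For a rational $Y$, apply \ref{E} to the embedding $Y_n\to Y_n\oplus_2E_n$ from \ref{M2}, and compose with the embedding of $E_n$.  This gives a map $E_n\to Y_l$ in $\mathcal M$.  Since $X$ is itself rational, the map extends to an isometry of $X$ onto $Y$.

For the second statement we may assume $T\neq I$.  Take $n$ large and let $i,i'$ be as in \ref{M3}.  By \ref{E} there is $h\in\mathcal M$ such that $hi'$ is an inclusion $Y'_n\to Y'_l$.  Then $hi:Y_n\to Y'_l$ lies in $\mathcal M$, and
\[
 \|hi-T|_{Y_n}\|=\|i-i'T\|\leq4\sqrt2\,\|T-I\|^{1/2}.
\]
Extend $hi$ to an isometry $U$ of $Y$ onto $Y'$.  For $y\in Y$,
\[
 \|Uy-Ty\|\leq4\sqrt2\,\|T-I\|^{1/2}\|y\|+3\|y-P_ny\|.
\]
Since $4\sqrt2<6$, the required estimate holds on $\Phi$ if $n$ is large enough.
\end{proof}

\subsection{Arbitrary subspaces of finite codimension}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The projection $P_0$ onto $X_0$ has norm one.  By \eqref{eq:l2-sum}, $\bigcup_nD_n$ is norm dense in $X^*$, and $X$ is reflexive if $X_0$ is.

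Let $Y=\bigcap_{i=1}^m\ker\varphi_i$ with $\varphi_1,\dots,\varphi_m\in X^*$ linearly independent.  Choose $a_1,\dots,a_m\in\bigcup_nA_n$ with $(\varphi_i(a_j))$ invertible.  Choose $\varphi^k_i\in\bigcup_nD_n$ converging to $\varphi_i$ as $k\to\infty$, and put $Y^k=\bigcap_i\ker\varphi_i^k$.  Let $T_k$ be the operator \eqref{eq:move} formed from $(\varphi_i^k)$, $(\varphi_i^{k+1})$ and $(a_j)$.  If the convergence is fast enough, the biorthogonal vectors exist and stay bounded, and
\[
 \|T_k-I\|\leq4^{-k}\qquad(k\geq1).
\]
The products $R_k=\lim_lT_l\cdots T_{k+1}T_k$ then converge in norm to automorphisms of $X$.  We have $R_k=R_{k+1}T_k$, $R_k\to I$, and $\varphi_i\circ R_k=\varphi_i^k$.  In particular $R_kY^k=Y$.

Let $(u_l)$ and $(y_l)$ be dense sequences in $Y^1$ and $Y$.  We choose surjective isometries $U_k:Y^k\to Y^{k+1}$ recursively.  Writing $W_1=I$ and $W_k=U_{k-1}\cdots U_1$, apply Proposition~\ref{prop:rational} to $T_k$ and
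\[
 \Phi=\{W_ku_l,\ R_k^{-1}y_l:l\leq k\}.
\]
The isomorphisms $V_k=R_kW_k:Y^1\to Y$ satisfy $\|V_k^{\pm1}\|\to1$ and
\[
 V_{k+1}-V_k=R_{k+1}(U_k-T_k)W_k,\qquad
 V_{k+1}^{-1}-V_k^{-1}=W_{k+1}^{-1}(T_k-U_k)R_k^{-1}.
\]
For fixed $l$, these differences are $O(2^{-k})$ at $u_l$ and at $y_l$, respectively.  Hence $V_k$ and $V_k^{-1}$ converge pointwise to mutually inverse contractions.  So $Y$ is isometric to $Y^1$, which is isometric to $X$.
\end{proof}

\section{The finite-dimensional construction}\label{sec:finite}

The space in Theorem~\ref{thm:finite} is a Euclidean space whose norm is enlarged on many mutually orthogonal blocks.  A subspace of small codimension affects only a few blocks, and it merges them into one.  After being weakened slightly, the merged block belongs to a fixed finite list.  A shift along chains of progressively weaker blocks then restores the original space.

Write $E=(\K^s,p_E)$ with $|x|\leq p_E(x)\leq\lambda|x|$ and $\lambda=d(E,\ell_2^s)$.  Operator norms are again Hilbertian.  Choose $0<\eta<1$ so that
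\[
 t=(1+4\lambda\eta)(1+\eta)^3
\]
satisfies $t^4\leq1+\varepsilon$.  Put $\theta=1/(1+\eta)$, fix $L\geq1$ with $\theta^L\lambda\leq1$, and let
\[
 b=\lceil m/\eta^4\rceil,\qquad n=sb^L.
\]
Two Euclidean spaces, each with a second norm, are \emph{$\tau$-close} if some unitary between them changes the second norm by a factor at most $\tau$ in either direction.

\subsection{Blocks}

Consider seminorms on a Euclidean space that are presented in the form
\begin{equation}\label{eq:block}
 q(x)=\max_i\theta^{a_i}p_E(A_ix).
\end{equation}
Here the $A_i$ are finitely many Euclidean contractions into $\K^s$, and $a_i\in\{0,\dots,L-1\}$.  The empty maximum is zero.  The \emph{weight} of the presentation is $\sum_ib^{-a_i}$, and a \emph{block} is a presentation of weight at most one.  A block has at most $b^L$ terms.  It therefore depends only on the orthogonal projection of $x$ onto a subspace of dimension at most $n$.

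Let $q'$ be obtained from $q$ by increasing every $a_i$ by one and deleting the terms in which it reaches $L$.  The weight of $q'$ is at most $1/b$ times the weight of $q$.  Since $\theta^L\lambda\leq1$,
\begin{equation}\label{eq:aging}
 \max\{|x|,q'(x)\}\leq\max\{|x|,q(x)\}\leq(1+\eta)\max\{|x|,q'(x)\}.
\end{equation}
Write $q^{(a)}$ for the result of $a$ such steps, so that $q^{(L)}=0$.

The contractions $\K^n\to\K^s$ have an $(\eta/\lambda)$-net with at most $(3\lambda/\eta)^{2sn}$ elements, which we take to contain the coordinate projection.  Let $\mathcal N$ be the set of blocks on $\K^n$ with all $A_i$ in this net.  Every block on $\K^n$ differs from a member of $\mathcal N$ by at most $\eta|x|$, and
\[
 |\mathcal N|\leq\bigl(1+L(3\lambda/\eta)^{2sn}\bigr)^{b^L}.
\]
Let $(q_j)_{j\in J}$ list the blocks $q^{(a)}$, with each pair $(q,a)\in\mathcal N\times\{0,\dots,L\}$ occurring $b+1$ times.  For a suitable $C=C(E,\varepsilon)$ and all $m\geq2$,
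\[
 n|J|+n+2m\leq\exp(m^C)\leq N.
\]
Take the Euclidean space
\[
 X=H_0\oplus\bigoplus_{j\in J}F_j,\qquad F_j=\K^n,\qquad\dim H_0=N-n|J|\geq n+2m,
\]
write $P_j$ for the orthogonal projection onto $F_j$, and define
\[
 \|x\|_X=\max\Bigl\{|x|,\ \max_{j\in J}q_j(P_jx)\Bigr\}.
\]

\subsection{Localization of a subspace}

\begin{lemma}[localization]\label{lem:localization}
Let $M\subset X$ have dimension at most $m$.  There are $J_0\subset J$ with $|J_0|\leq b$ and a unitary $U$ of $X$ such that
\[
 UM\subset H_0\oplus\bigoplus_{j\in J_0}F_j,\qquad
 \|P_j(U-I)\|\leq4\eta\quad(j\in J).
\]
\end{lemma}

\begin{proof}
Let $J_0=\{j:\|P_jP_M\|>\eta^2\}$ and $B=\bigoplus_{j\in J_0}F_j$.  Comparison with Hilbert--Schmidt norms gives $\sum_j\|P_jP_M\|^2\leq m$, so $|J_0|\leq b$.

Choose an orthonormal basis $(v_l)$ of $M$ that diagonalizes $P_MP_B|_M$.  Write
\[
 v_l=c_le_l+s_lw_l,\qquad c_l,s_l\geq0,
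\]
with unit vectors $e_l\in B$ and $w_l\perp B$, omitting a vector whose coefficient is zero.  By the choice of basis, all the $e_l$ and $w_l$ together form an orthonormal system.  Choose orthonormal vectors $h_l\in H_0\cap M^\perp$.  They are orthogonal to $B$ and to $M$, hence also to all the $w_l$.

Define $U$ on mutually orthogonal planes as follows.  If $s_l>\eta$, it exchanges $w_l$ and $h_l$.  If $0<s_l\leq\eta$, it rotates the plane of $e_l$ and $w_l$ so as to send $v_l$ to $e_l$.  On the orthogonal complement of these planes it is the identity.  Then $UM\subset H_0\oplus B$.

The rotations contribute to $U-I$ an operator of norm at most $2\eta$.  The exchanges contribute
\[
 x\longmapsto\sum_{s_l>\eta}\gamma_l(h_l-w_l),\qquad
 \gamma_l=\langle x,w_l-h_l\rangle,\qquad\sum_l|\gamma_l|^2\leq2|x|^2.
\]
If $j\in J_0$, then $P_j$ annihilates this vector.  If $j\notin J_0$, then $P_jh_l=0$ and $P_jw_l=P_jv_l/s_l$.  The projection of the vector therefore has length
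\[
 \Bigl|P_j\sum_{s_l>\eta}\frac{\gamma_l}{s_l}v_l\Bigr|
 \leq\eta^2\cdot\frac{\sqrt2\,|x|}{\eta}\leq2\eta|x|.\qedhere
\]
\end{proof}

\subsection{Merging and shifting}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
One of the $q_j$ is $p_E$ composed with the coordinate projection $\K^n\to\K^s$.  This gives an isometric copy of $E$ in $X$ onto which the orthogonal projection has norm one.  Since $|x|\leq\|x\|_X\leq\lambda|x|$, assertion (i) follows.

Let $X_k$ be the space defined in the same way as $X$, with $\dim H_0$ lowered by $k$.  We show that every $Y\subset X$ of codimension $k\leq m$ is $t$-close to $X_k$.  This gives $d(Y,Y')\leq t^4$ and proves (ii).

Apply Lemma~\ref{lem:localization} to $M=Y^\perp$.  For every $j$,
\[
 |q_j(P_jUx)-q_j(P_jx)|\leq4\lambda\eta|x|.
\]
So $Y$ is $(1+4\lambda\eta)$-close to the subspace
\[
 UY=G\oplus\bigoplus_{j\notin J_0}F_j,\qquad
 G=\Bigl(H_0\oplus\bigoplus_{j\in J_0}F_j\Bigr)\ominus UM.
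\]
Note that $\dim G\geq n$.  The seminorm $r=\max_{j\in J_0}q_j\circ P_j$ on $G$ has the form \eqref{eq:block} and weight at most $b$.  Hence $r'$ is a block.  After writing $G=\K^n\oplus G_0$ suitably, $r'$ depends only on the first summand, and it differs by at most $\eta|x|$ from some $q_*\in\mathcal N$.  By \eqref{eq:aging}, $UY$ is $(1+\eta)^2$-close to the $(N-k)$-dimensional space $\widetilde Y$ formed from the blocks $q_*$ and $(q_j)_{j\notin J_0}$ and a Euclidean summand.

It remains to compare $\widetilde Y$ with $X_k$.  Fix $q\in\mathcal N$.  List in increasing order the indices $a$ of the blocks $q^{(a)}$ of $X_k$, and continue the list by repeating $L$.  This gives
\[
 \alpha_l=\min\{L,\lfloor l/(b+1)\rfloor\}\qquad(l\geq0).
\]
The corresponding list $(\beta_l)$ for $\widetilde Y$ arises by deleting at most $b$ entries and inserting at most one zero.  With $\alpha_{-1}=0$, we get
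\[
 \alpha_{l-1}\leq\beta_l\leq\alpha_{l+b}.
\]
Thus $|\alpha_l-\beta_l|\leq1$ for all $l$, and $\beta_l=L$ for $l\geq(L+1)(b+1)$.

A block $q^{(L)}$ is zero and contributes only a Euclidean summand, and $N-k\geq n|J|$.  We can therefore write $\widetilde Y$ as the sum of a Euclidean space and $|J|$ copies of $\K^n$ carrying the blocks $q^{(\beta_l)}$, for $q\in\mathcal N$ and $0\leq l<(L+1)(b+1)$.  The space $X_k$ has the same description with $\alpha_l$ in place of $\beta_l$.  By \eqref{eq:aging}, the two are $(1+\eta)$-close.  Multiplying the three factors gives $t$.
\end{proof}

\begin{remark}[comparison with the rigidity theorems]\label{rem:final}
The proofs in \cite{LuYang2026,DaiEtAl2026} use the compactness of the symmetry group of a section and the Brouwer degree on the sphere of normals.  Neither is available in infinite dimensions, and Theorems~\ref{thm:congruent} and~\ref{thm:finite} show that no other method can remove the dependence on the dimension.

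Three questions are not settled here.  Mazur's rotation problem is one of them, since we do not extend the isometries between hyperplanes to isometries of the space.  Corollary~\ref{cor:main} shows only that a positive solution must use more than the isometry type of the hyperplanes.  We also do not know whether Theorem~\ref{thm:universal} holds for every separable $X_0$.  Finally, the codimensions between the range $(\log N)^{1/C}$ of Theorem~\ref{thm:finite} and the proportional range of \cite{MTJ1991} remain undecided.
\end{remark}

\end{document}
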